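\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\de{\,\mathrm d}
\def\eps{\varepsilon}

\title[Geometric rigidity for discontinuous variable exponents]{Geometric rigidity for discontinuous variable exponents and a characterization for layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the geometric rigidity estimate and Korn's inequality in $L^{p(\cdot)}(\Omega)$ whenever a certain minimax of averages over balls is bounded on this space. On John domains this covers all exponents for which the maximal operator is bounded, as well as many discontinuous exponents for which it is not. The estimates extend to mixed growth, with no proportionality or order relation between the two exponents. For measurable exponents which are constant on the layers of a Lipschitz laminate, we show that each of the two inequalities is equivalent to an explicit condition on single cubes, strictly weaker than Muckenhoupt's.
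\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of {\sc Liouville}, a smooth deformation of a connected body whose gradient takes values in $SO(n)$ is a rigid motion. {\sc Friesecke, James, and M\"uller}~\cite{FJM} made this quantitative: on a bounded Lipschitz domain $\Omega\subset\R^n$, every Sobolev map $u$ admits a rotation $R$ with
\begin{equation}\label{eq:FJM}
\|\nabla u-R\|_{L^p(\Omega)}\le C\|d(\nabla u,SO(n))\|_{L^p(\Omega)}.
\end{equation}
They treated $p=2$, and the estimate holds for all $1<p<\infty$, see~\cite{CS}. Its linearization is Korn's inequality. Both have versions with mixed growth~\cite{CDM}, in which a splitting of the right-hand side into an $L^p$ part and an $L^q$ part is inherited by the left-hand side.

{\sc Almi, Caponi, Friedrich, and Solombrino}~\cite{ACFS} proved~\eqref{eq:FJM} on Lipschitz domains for log-H\"older continuous variable exponents $p(\cdot)$ with $p^->1$. They also obtained rigidity with mixed growth when $q(\cdot)=\mu p(\cdot)$ for a constant $\mu\ge1$, and Korn's inequality with mixed growth when $p(\cdot)\le q(\cdot)$. For constant exponents, related developments include weighted Korn inequalities on John domains~\cite{DRS}, mixed growth rigidity on Jones domains~\cite{NR}, and rigidity with distance weights~\cite{HR}. Some hypothesis on $p(\cdot)$ is needed, since Korn's inequality can fail if the log-H\"older condition is imposed only at the boundary~\cite{CLO}. On the other hand, the exponent of a composite material typically jumps, and a jump across a hyperplane already makes the maximal operator $M$ unbounded on $L^{p(\cdot)}$.

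The aim of this paper is to prove rigidity without assuming either continuity of the exponent or boundedness of $M$. We replace $M$ by a \emph{minimax function} $\cN h(x)$. To compute it, one moves a small ball centered at $x$ continuously to a fixed reference ball, and chooses the motion so that the largest average of $h$ on the way is as small as possible. We call $p(\cdot)$ \emph{admissible} if $\cN$ is bounded on $L^{p(\cdot)}(\Omega)$. Our first result, Theorem~\ref{thm:rig}, gives rigidity and Korn's inequality for every admissible exponent on every bounded domain, and Theorem~\ref{thm:mixed} is its counterpart with mixed growth.

On a John domain, these results apply to all exponents for which $M$ is bounded. They also apply to exponents which satisfy only a \emph{one-sided} log-H\"older bound along twisted cones, for instance to piecewise log-H\"older exponents (Proposition~\ref{prop:classes} and Remark~\ref{rem:examples}). In particular, they contain \cite[Theorems 3.1, 4.2, and 4.3]{ACFS} and remove the restrictions $q=\mu p$ and $p\le q$.

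Our second main result, Theorem~\ref{thm:layer}, settles the problem for layered media. Suppose that, after a bi-Lipschitz change of variables, $\Omega$ is a cube and $p$ is a bounded measurable function of $x_n$, which we extend by reflection. Then admissibility, rigidity, and Korn's inequality are equivalent, and they hold if and only if $p^->1$ and
\begin{equation}\label{eq:intro}
\|\chi_{Q^0}\|_{p(\cdot)}\min\big\{\|\chi_{Q^-}\|_{p'(\cdot)},\|\chi_{Q^+}\|_{p'(\cdot)}\big\}\le C|Q|
\end{equation}
whenever a cube $Q$ of side at most one is cut into three consecutive horizontal slabs $Q^-,Q^0,Q^+$. Loosely speaking, a stiff layer needs support on one of its two sides. By comparison, the local boundedness of $M$ is governed by the stronger condition $\|\chi_Q\|_{p(\cdot)}\|\chi_Q\|_{p'(\cdot)}\le C|Q|$, see~\cite{Kop}. From~\eqref{eq:intro} we deduce that no modulus of continuity weaker than the logarithmic one guarantees rigidity, as {\sc Pick and R\r{u}\v{z}i\v{c}ka}~\cite{PR} showed for $M$. We do not characterize rigidity among all measurable exponents. In fact, Proposition~\ref{prop:strict} shows that without layering rigidity does not imply admissibility, and Korn's inequality does not imply rigidity.

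The proof of Theorem~\ref{thm:rig} starts from a rigidity estimate in measure on balls, in which the exponent plays no role. We pass from balls to $\Omega$ by an inequality of Fefferman--Stein type for oscillations in measure, in the sense of {\sc John} and {\sc Str\"omberg}~\cite{Str}. The closest earlier inequalities are the weighted one on John domains in~\cite{DRS} and that of {\sc Lerner}~\cite{Ler}, valid on concave Banach function spaces on which $M$ is bounded. As in~\cite{Ler}, we use concavity of the norm and avoid duality. The new point is that an intermediate value argument works along \emph{every} path of balls, so that only $\cN$ has to be bounded. One-sided conditions on cones were used by {\sc Edmunds and R\'akosn\'ik}~\cite{ER} and {\sc H\"ast\"o}~\cite{Has} for the density of smooth functions. A minimum as in~\eqref{eq:intro} is familiar from Hardy inequalities for functions vanishing at both endpoints~\cite{OK}.

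Section~\ref{sec:prel} introduces the minimax function. Sections~\ref{sec:rig} and~\ref{sec:mixed} contain the rigidity estimates, and Section~\ref{sec:layer} treats layered media. The estimate on balls is proved in the Appendix.

\section{Notations and preliminary results}\label{sec:prel}

\subsection{Notation}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded domain, that is, a bounded connected open set. We write $x=(x',x_n)$, $\langle f\rangle_E$ for the mean of $f$ on $E$, $eu$ for the symmetric part of $\nabla u$, and $d(A,SO(n))$ for the distance of a matrix $A$ from the rotations. Balls are open, and $\frac12B$ is the ball concentric with $B$ of half the radius. Cubes have sides parallel to the axes. By $Mf$ we denote the centered Hardy--Littlewood maximal function of the extension of $f$ by zero. Constants $c,C>0$ may vary from one occurrence to the next.

\subsection{Variable exponents and growth functions}
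Let $\mathcal P_b(\Omega)$ be the set of bounded measurable functions $p\colon\Omega\to[1,\infty)$. The essential infimum and supremum of $p$ are $p^-$ and $p^+$, and $p':=p/(p-1)$.

A \emph{growth function of order $s\ge1$} is a Carath\'eodory function $\Phi\colon\Omega\times[0,\infty)\to[0,\infty)$ with $0<\Phi(\cdot,1)\in L^1(\Omega)$ and
\begin{equation}\label{eq:Phi}
\lambda\Phi(x,t)\le\Phi(x,\lambda t)\le\lambda^s\Phi(x,t)\quad\text{for all $\lambda\ge1$ and $t\ge0$}.
\end{equation}
We set $\|v\|_\Phi:=\inf\{\lambda>0:\int_\Omega\Phi(x,|v|/\lambda)\de x\le1\}$. This functional is homogeneous and monotone, and it passes to the limit along increasing sequences of nonnegative functions. Moreover, $\|v\|_\Phi\le1$ if and only if $\int_\Omega\Phi(x,|v|)\de x\le1$. Since $\Phi(x,\frac{a+b}4)\le\frac12(\Phi(x,a)+\Phi(x,b))$, we have
\begin{equation}\label{eq:quasi}
\|v+w\|_\Phi\le4\max\{\|v\|_\Phi,\|w\|_\Phi\}.
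\end{equation}
The choice $\Phi(x,t)=t^{p(x)}$ gives the norm $\|\cdot\|_{p(\cdot)}$ of $L^{p(\cdot)}(\Omega)$. We use the embedding $L^{p(\cdot)}(\Omega)\subset L^1(\Omega)$ and H\"older's inequality $\int|fg|\le2\|f\|_{p(\cdot)}\|g\|_{p'(\cdot)}$. We refer to~\cite{DHHR} for these facts and for the spaces $W^{1,p(\cdot)}$.

\subsection{The minimax function}
A \emph{path} is a family $(B_t)_{t\in[0,1]}$ of balls contained in $\Omega$ whose centers and radii depend continuously on $t$. Any two balls in $\Omega$ are joined by a path. We often use the \emph{interpolation} $(1-t)B+tB'$ of two balls. It stays in their convex hull, and its radius lies between their radii.

Fix a reference ball $B_*\subset\Omega$. For $0\le h\in L^1(\Omega)$, a ball $B\subset\Omega$, and $x\in\Omega$, we define
\[
m_h(B):=\inf\Big\{\max_{t\in[0,1]}\langle h\rangle_{B_t}:(B_t)\text{ is a path from $B$ to $B_*$}\Big\},\qquad
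\cN h(x):=\liminf_{r\to0}m_h(B_r(x)).
\]
Clearly $m_h(B)\ge\langle h\rangle_B$. If $B$ and $B'$ are joined by a path along which the averages of $h$ are at most $a$, then
\begin{equation}\label{eq:concat}
m_h(B)\le\max\{m_h(B'),a\}.
\end{equation}
These two facts show that $m_h$ is continuous on the set of balls with closure in $\Omega$. Hence $\cN h$ is a Borel function.

\begin{definition}
An exponent $p\in\mathcal P_b(\Omega)$ is \emph{admissible}, with constant $K$, if $\|\cN h\|_{p(\cdot)}\le K\|h\|_{p(\cdot)}$ for all $0\le h\in L^{p(\cdot)}(\Omega)$. A pair $p,q\in\mathcal P_b(\Omega)$ is \emph{admissible}, with constant $K$, if for all $0\le f\in L^{p(\cdot)}(\Omega)$ and $0\le g\in L^{q(\cdot)}(\Omega)$ there are $f^*,g^*\ge0$ such that
\[
\cN(f+g)\le f^*+g^*\ \text{a.e.},\qquad\|f^*\|_{p(\cdot)}\le K\|f\|_{p(\cdot)},\qquad\|g^*\|_{q(\cdot)}\le K\|g\|_{q(\cdot)}.
\]
\end{definition}

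\begin{lemma}\label{lem:basic}
Let $0\le h\in L^1(\Omega)$.
\begin{itemize}
\item[(i)] If $B\subset\Omega$ has radius at least $\delta$, then $m_h(B)\le C(\Omega,B_*,\delta)\|h\|_{L^1(\Omega)}$. In particular, admissibility does not depend on $B_*$.
\item[(ii)] Let $x$ be a Lebesgue point of $h$, let $r_k\to0$, and let $B_k\subset B_{r_k}(x)$ be balls of radius at least $cr_k$. Then $\cN h(x)\le\liminf_km_h(B_k)$.
\item[(iii)] If $\Psi\colon\Omega_0\to\Omega$ is a bi-Lipschitz homeomorphism and $p\circ\Psi$ is admissible on $\Omega_0$, then $p$ is admissible on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The centers of $B_*$ and of all such balls lie in one connected open set compactly contained in $\Omega$. So $B$ can be joined to $B_*$ by a path whose radii are bounded below independently of $B$. The second claim follows from~\eqref{eq:concat}.

(ii) Along the interpolation from $B_{r_k}(x)$ to $B_k$, all averages equal $h(x)+o(1)$. They are therefore at most $m_h(B_k)+o(1)$, and~\eqref{eq:concat} applies.

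(iii) Let $L$ be the bi-Lipschitz constant. If $B_r(z)\subset\Omega_0$, then $B_{r/L}(\Psi(z))\subset\Psi(B_r(z))$. The correspondence $B_r(z)\mapsto B_{r/L}(\Psi(z))$ maps paths to paths. With corresponding reference balls, it gives $(\cN h)\circ\Psi\le L^{2n}\cN(h\circ\Psi)$.
\end{proof}

\section{Geometric rigidity for admissible exponents}\label{sec:rig}

In this section we prove the following extension of \cite[Theorem 3.1]{ACFS}.

\begin{theorem}[Geometric rigidity and Korn's inequality]\label{thm:rig}
Let $\Omega\subset\R^n$ be a bounded domain and let $p\in\mathcal P_b(\Omega)$ be admissible with constant $K$. There is $C=C(n,p^+,K)$ such that every $u\in W^{1,1}(\Omega;\R^n)$ admits $R\in SO(n)$ and a skew-symmetric matrix $S$ with
\begin{align}
\|\nabla u-R\|_{p(\cdot)}&\le C\|d(\nabla u,SO(n))\|_{p(\cdot)},\label{eq:rig}\\
\|\nabla u-S\|_{p(\cdot)}&\le C\|eu\|_{p(\cdot)}.\label{eq:korn}
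\end{align}
The matrices $R$ and $S$ depend only on the restriction of $u$ to $B_*$.
\end{theorem}

The proof has two steps:
\begin{itemize}
\item Lemma~\ref{lem:local} controls $\nabla u$ on most of each ball by the mean of the strain.
\item Proposition~\ref{prop:global} turns any control of this kind into a norm estimate on $\Omega$.
\end{itemize}

Let $F$ be a measurable function on $\Omega$ with values in a Euclidean space, and let $0\le h\in L^1(\Omega)$. We say that \emph{$h$ controls $F$}, with constants $c_B$, if for every ball $B\subset\Omega$
\begin{equation}\label{eq:control}
|G_B|\ge\tfrac34|\tfrac12B|,\qquad\text{where }G_B:=\{y\in\tfrac12B:|F(y)-c_B|\le\langle h\rangle_B\}.
\end{equation}

\begin{lemma}[Rigidity in measure]\label{lem:local}
There is $C=C(n)$ such that, for every $u\in W^{1,1}(\Omega;\R^n)$, the function $C\,d(\nabla u,SO(n))$ controls $\nabla u$ with constants $c_B\in SO(n)$, and $C|eu|$ controls $\nabla u$ with skew-symmetric constants $c_B$. In both cases $c_B$ depends only on $u|_B$.
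\end{lemma}

This lemma follows from standard tools, and we prove it in the Appendix.

\begin{proposition}[From balls to the domain]\label{prop:global}
Let $\Phi$ be a growth function of order $s$ such that $\|\cN h\|_\Phi\le K\|h\|_\Phi$ for all $0\le h\in L^1(\Omega)$. If $h$ controls $F$, then
\begin{equation}\label{eq:global}
\|F-c_{B_*}\|_\Phi\le C(n,s,K)\|h\|_\Phi.
\end{equation}
\end{proposition}

\begin{proof}
Let $v:=|F-c_{B_*}|$ and $v_\tau:=\min\{v,\tau\}$ for $\tau>0$, so that $\|v_\tau\|_\Phi<\infty$. Fix an integer $N>(2^{n+5}K)^s$ and consider the disjoint sets
\[
A_i:=\bigcup_{k\in\Z}\Big\{2^k\big(1+\tfrac{i-1}N\big)\le v<2^k\big(1+\tfrac iN\big)\Big\},\qquad i=1,\dots,N.
\]

{\bf Step 1.} We claim that, for each $i$,
\begin{equation}\label{eq:pointwise}
v_\tau\le2^{n+3}\cN H_i\quad\text{a.e.\ in }\Omega,\qquad\text{where }H_i:=Nh+v_\tau\chi_{A_i}.
\end{equation}
Let $x$ be a point of approximate continuity of $v$ with $v(x)>0$. Choose $k\in\Z$ with $2^{k+1}<v_\tau(x)\le2^{k+2}$, and set
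\[
\lambda:=2^k\Big(1+\frac{i-1/2}N\Big),\qquad\delta:=\frac{2^{k-1}}N,\qquad\theta(B):=\frac{|\{v>\lambda\}\cap\frac12B|}{|\frac12B|}.
\]
For all small $r$ we have $\theta(B_r(x))>\frac12$. It suffices to show that every path from such a ball to $B_*$ contains a ball on which the average of $H_i$ is at least $2^{k-n-1}$.

If $\langle h\rangle_{B_*}>\lambda$, then $B_*$ is such a ball. Otherwise $\theta(B_*)\le\frac14$ by~\eqref{eq:control}. As $\theta$ is continuous, the path then contains a ball $B$ with $\theta(B)=\frac12$. By~\eqref{eq:control}, the set $G_B$ meets both $\{v>\lambda\}$ and $\{v\le\lambda\}$. The oscillation of $v$ on $G_B$ is at most $2\langle h\rangle_B$, so
\[
|v-\lambda|\le2\langle h\rangle_B\quad\text{on }G_B.
\]
If $2\langle h\rangle_B\ge\delta$, then $\langle H_i\rangle_B\ge2^{k-2}$. If $2\langle h\rangle_B<\delta$, then $G_B\subset A_i$ and $v_\tau\ge2^k$ on $G_B$, whence $\langle H_i\rangle_B\ge\frac34\,2^{k-n}$. This proves~\eqref{eq:pointwise}.

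{\bf Step 2.} We may assume that $\|v_\tau\|_\Phi>0$. Since the sets $A_i$ are disjoint, one of them satisfies $\int_{A_i}\Phi(x,v_\tau/\|v_\tau\|_\Phi)\de x\le1/N$. By~\eqref{eq:Phi}, this gives $\|v_\tau\chi_{A_i}\|_\Phi\le N^{-1/s}\|v_\tau\|_\Phi$. Using~\eqref{eq:pointwise} for this index and~\eqref{eq:quasi}, we obtain
\[
\|v_\tau\|_\Phi\le2^{n+5}K\max\{N\|h\|_\Phi,N^{-1/s}\|v_\tau\|_\Phi\}.
\]
The choice of $N$ forces $\|v_\tau\|_\Phi\le2^{n+5}KN\|h\|_\Phi$. We conclude by letting $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
Apply Lemma~\ref{lem:local} and Proposition~\ref{prop:global} with $F=\nabla u$ and $\Phi(x,t)=t^{p(x)}$. The matrices $R$ and $S$ are the respective constants $c_{B_*}$.
\end{proof}

\begin{remark}
For $\Phi(x,t)=t^{p(x)}$, admissibility is also necessary for~\eqref{eq:global} to hold whenever $h$ controls $F$. Indeed, let $B\subset\Omega$ have radius $\rho$, and let $x\in\frac12B$ and $r<\rho/2$. Join $B_r(x)$ to $B$ by first inflating it to $B_{\rho/2}(x)$ and then interpolating. The averages of $h$ on this path are at most $4^nM(h\chi_B)(x)$. By~\eqref{eq:concat}, it follows that $|\cN h-m_h(B)|\le4^nM(h\chi_B)$ on $\frac12B$. The weak $(1,1)$ bound for $M$ now shows that $C(n)h$ controls $\cN h$ with constants $m_h(B)$. Since $m_h(B_*)=\langle h\rangle_{B_*}$, estimate~\eqref{eq:global} implies that $\cN$ is bounded.
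\end{remark}

\section{Geometric rigidity with mixed growth conditions}\label{sec:mixed}

The constant in Proposition~\ref{prop:global} depends on $\Phi$ only through $s$ and $K$. This allows us to treat mixed growth by a suitable choice of $\Phi$.

\begin{theorem}[Mixed growth]\label{thm:mixed}
Let $\Omega\subset\R^n$ be a bounded domain and let $p,q\in\mathcal P_b(\Omega)$ be an admissible pair with constant $K$. Let $u\in W^{1,1}(\Omega;\R^n)$, $f\in L^{p(\cdot)}(\Omega)$, and $g\in L^{q(\cdot)}(\Omega)$ satisfy $d(\nabla u,SO(n))\le f+g$ a.e. Then, with the rotation $R$ of Theorem~\ref{thm:rig}, there are matrix fields $F$ and $G$ such that
\[
\nabla u-R=F+G,\qquad\|F\|_{p(\cdot)}\le C\|f\|_{p(\cdot)},\qquad\|G\|_{q(\cdot)}\le C\|g\|_{q(\cdot)},
\]
where $C=C(n,p^+,q^+,K)$. If instead $|eu|\le f+g$, the same holds for $\nabla u-S$.
\end{theorem}

\begin{proof}
Let $a:=\|f\|_{p(\cdot)}$ and $b:=\|g\|_{q(\cdot)}$. Each of the two exponents is admissible, so Theorem~\ref{thm:rig} covers the case $ab=0$. Otherwise,
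\[
\Phi(x,t):=\min\{(t/a)^{p(x)},(t/b)^{q(x)}\}
\]
is a growth function of order $\max\{p^+,q^+\}$, and $\|v\|_\Phi\le\min\{\|v\|_{p(\cdot)}/a,\|v\|_{q(\cdot)}/b\}$. Conversely, if $\|v\|_\Phi\le1$, we split $\Omega$ according to which term attains the minimum in $\Phi(x,|v(x)|)$. This gives
\begin{equation}\label{eq:split}
v=v_1+v_2,\qquad\|v_1\|_{p(\cdot)}\le a,\qquad\|v_2\|_{q(\cdot)}\le b.
\end{equation}
Admissibility of the pair and~\eqref{eq:quasi} therefore yield $\|\cN h\|_\Phi\le4K\|h\|_\Phi$ for all $0\le h\in L^1(\Omega)$. Since $\|f+g\|_\Phi\le4$, Lemma~\ref{lem:local} and Proposition~\ref{prop:global} give $\|\nabla u-R\|_\Phi\le C$. It remains to apply~\eqref{eq:split} to $(\nabla u-R)/C$. The linear case is identical.
\end{proof}

We now give explicit classes of admissible pairs. Assume that there are $\alpha,\ell\in(0,1]$ such that a.e.\ $x\in\Omega$ is the initial point of a $1$-Lipschitz curve $\gamma_x\colon[0,\ell]\to\Omega$ with
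\begin{equation}\label{eq:john}
B_{x,t}:=B_{\alpha t}(\gamma_x(t))\subset\Omega\quad\text{for all }0<t\le\ell.
\end{equation}
This twisted cone condition holds in every bounded John domain, and so in every bounded Lipschitz domain. Having fixed the curves, we consider two conditions on $p\in\mathcal P_b(\Omega)$:
\begin{itemize}
\item[(M)] $M$ is bounded on $L^{p(\cdot)}(\Omega)$;
\item[(C)] $p^->1$ and there is $c_1\ge0$ such that, for a.e.\ $x\in\Omega$ and all $0<t\le\ell$,
\[
p(y)\ge p(x)-\frac{c_1}{\log(\mathrm e+1/t)}\quad\text{for a.e.\ }y\in B_{x,t}.
\]
\end{itemize}

\begin{proposition}\label{prop:classes}
Assume~\eqref{eq:john}. If each of $p,q\in\mathcal P_b(\Omega)$ satisfies \emph{(M)} or \emph{(C)}, then the pair $p,q$ is admissible. In particular, Theorems~\ref{thm:rig} and~\ref{thm:mixed} hold on John domains for any two log-H\"older continuous exponents with $p^-,q^->1$.
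\end{proposition}

\begin{proof}
Note that $B_{x,t}\subset B_{2t}(x)$. By~\eqref{eq:concat} and Lemma~\ref{lem:basic}(i)--(ii), for a.e.\ $x$ we have
\[
\cN(f+g)(x)\le\sup_t\langle f\rangle_{B_{x,t}}+\sup_t\langle g\rangle_{B_{x,t}}+C\|f\|_{L^1(\Omega)}+C\|g\|_{L^1(\Omega)}.
\]
It is thus enough to bound the first supremum by a function of norm at most $C$ in $L^{p(\cdot)}(\Omega)$ when $\|f\|_{p(\cdot)}=1$. Under (M), we take $CMf$.

Under (C), we use a one-sided form of {\sc Diening}'s pointwise estimate, cf.~\cite[Chapter 4]{DHHR}. Let $\varrho:=p/p^-$ and suppose that $a:=\frac12\langle f\rangle_{B_{x,t}}\ge1$. Since $a\le Ct^{-n}$, condition (C) gives $a^{\varrho(x)}\le Ca^{\varrho(y)}$ for a.e.\ $y\in B_{x,t}$. As $a\le\langle f\chi_{\{f>a\}}\rangle_{B_{x,t}}$, we get
\[
a^{\varrho(x)}\le C\big\langle fa^{\varrho(\cdot)-1}\chi_{\{f>a\}}\big\rangle_{B_{x,t}}\le C\langle f^\varrho\rangle_{B_{x,t}}\le CM(f^\varrho)(x).
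\]
So the supremum is at most $2+CM(f^\varrho)^{1/\varrho}$. This function has bounded norm, because $\int_\Omega M(f^\varrho)^{p^-}\de x\le C\int_\Omega f^{p}\de x=C$.
\end{proof}

\begin{remark}\label{rem:examples}
Condition (C) allows jumps. It holds if $\Omega$ is, up to a null set, a finite disjoint union of John domains, $p$ is log-H\"older continuous on each of them, and $p^->1$: choose the curves inside the pieces. It also holds, with $c_1=0$, if $p^->1$, the domain and all superlevel sets of $p$ are convex, and $p$ equals its maximum on a ball: use straight cones pointing to that ball.
\end{remark}

\section{A characterization for layered media}\label{sec:layer}

Let $Q_0:=(0,1)^n$ and let $\Psi\colon Q_0\to\Omega$ be a bi-Lipschitz homeomorphism. We consider exponents of the form
\begin{equation}\label{eq:layered}
p(\Psi(x))=P(x_n),\qquad P\in\mathcal P_b((0,1)).
\end{equation}
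We extend $P$ to an even $2$-periodic function on $\R$, and regard it also as an exponent on $\R^n$ depending only on $x_n$. A \emph{slicing} of a cube $Q=Q'\times J$ consists of the slabs $Q^-,Q^0,Q^+$ obtained by dividing $J$ into three consecutive intervals $J^-,J^0,J^+$ of positive length.

\begin{theorem}[Layered exponents]\label{thm:layer}
For an exponent of the form~\eqref{eq:layered}, the following are equivalent:
\begin{itemize}
\item[(a)] $p$ is admissible;
\item[(b)] there is $C$ such that every $u\in W^{1,p(\cdot)}(\Omega;\R^n)$ satisfies~\eqref{eq:rig} for some $R\in SO(n)$;
\item[(c)] there is $C$ such that every $u\in W^{1,p(\cdot)}(\Omega;\R^n)$ satisfies~\eqref{eq:korn} for some skew-symmetric $S$;
\item[(d)] $P^->1$ and there is $K_0\ge1$ such that every slicing of every cube $Q\subset\R^n$ of side at most $1$ satisfies
\begin{equation}\label{eq:slab}
\|\chi_{Q^0}\|_{P(\cdot)}\min\big\{\|\chi_{Q^-}\|_{P'(\cdot)},\|\chi_{Q^+}\|_{P'(\cdot)}\big\}\le K_0|Q|.
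\end{equation}
\end{itemize}
\end{theorem}

In particular, the validity of rigidity does not depend on the shape of the layers. The main implications are (c)$\Rightarrow$(d), for which we bend a thin layer, and (d)$\Rightarrow$(a), which we reduce to an estimate on vertical lines.

\subsection{Necessity of the condition on cubes}

\begin{proposition}\label{prop:nec}
In Theorem~\ref{thm:layer}, \emph{(c)} implies \emph{(d)}.
\end{proposition}

\begin{proof}
Let $c_0:=|\Psi(Q_0\cap\{x_1>\frac12\})|<|\Omega|$. If a Lipschitz map $u$ vanishes on a set of measure at least $c_0$, then $c_0|S|\le\|\nabla u-S\|_{L^1(\Omega)}$. For such maps, (c) gives
\begin{equation}\label{eq:korn0}
\|\nabla u\|_{p(\cdot)}\le C\|eu\|_{p(\cdot)}.
\end{equation}

{\bf Step 1.} Suppose that $p^-=1$, and let $A>1$. Korn's inequality fails in $L^1$, see~\cite{Orn,CFM}: there is $\phi\in C_c^\infty(Q_0;\R^n)$ with $\int|e\phi|=1$ and $\int|\nabla\phi|>A$. For $q_0>1$ close to $1$,
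\[
I_1:=\int\max\{|e\phi|,|e\phi|^{q_0}\}\de x<2,\qquad I_2:=\int\min\{|\nabla\phi/A|,|\nabla\phi/A|^{q_0}\}\de x>1.
\]
Divide $[1,q_0]$ into $k$ intervals of length $\delta=(q_0-1)/k$. For one of them, say $[q,q+\delta]$, there is a set $E$ of measure $|\{p\le q_0\}|/k>0$ on which $q\le p\le q+\delta$. Fix $k$ so large that $|E|<\min\{1,|\Omega|-c_0\}$ and that $\lambda:=|E|^{-1/q}$ satisfies $\lambda^\delta\le2$.

Let $U\subset\Omega$ be a finite union of disjoint cubes. Set $u(x):=\lambda r\phi((x-z)/r)$ on each of these cubes $z+rQ_0$, and $u:=0$ elsewhere. The gradient of $u$ is bounded independently of $U$. Hence, as $|U\triangle E|\to0$,
\[
\int_\Omega|eu|^{p}\de x\le\lambda^{q+\delta}|E|I_1+o(1)<4,\qquad\int_\Omega|\nabla u/A|^{p}\de x\ge\lambda^q|E|I_2-o(1)>1.
\]
So $\|eu\|_{p(\cdot)}\le4$ and $\|\nabla u\|_{p(\cdot)}\ge A$, contradicting~\eqref{eq:korn0} for large $A$. Thus $P^-=p^->1$.

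{\bf Step 2.} For a function $b$ of one variable, extended by zero outside its domain, let $[b]_\ell$ be the $L^{P(\cdot)}$-norm of $b(x_n)\chi_{(0,\ell)^{n-1}}(x')$. By invariance under horizontal translations,
\begin{equation}\label{eq:doubling}
[b]_\ell\le[b]_{k\ell}\le k^{n-1}[b]_\ell\quad\text{for all integers }k\ge1.
\end{equation}
We claim that there are $r_0\in(0,1)$ and $C$ such that
\begin{equation}\label{eq:fried}
[b]_r\le Cr[b']_r
\end{equation}
whenever $r\le r_0$ and $b$ is a Lipschitz function on $[0,1]$ vanishing outside a closed interval $J\subset[0,1]$ of length at most $r$. Note that $b$ need not vanish at $0$ or $1$.

Let $L$ be the bi-Lipschitz constant of $\Psi$, which we extend to $\overline{Q_0}$, and let $\eps\in(0,1)$ be small. There is $\kappa=\kappa(\eps,L,n)\in(0,1)$ such that every $L$-Lipschitz map from an $(n-1)$-cube of side $\rho$ to $\R^n$ is within $\eps\ell$ of an affine map on some subcube of side $\ell\ge\kappa\rho$. Indeed, otherwise rescaled counterexamples with $\kappa\to0$ would have a uniformly convergent subsequence, and a point of differentiability of the limit would give a contradiction.

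Set $r_0:=\eps\kappa/2$ and fix $y_0\in J$. Applying this fact to $\Psi(\cdot,y_0)$ on $(0,r/(\eps\kappa))^{n-1}$, we obtain a cube $\omega\subset(0,\frac12)^{n-1}$ with center $z'$ and side $\ell\in[r/\eps,r/(\eps\kappa)]$. In suitable orthonormal coordinates $\xi$ on $\Omega$, we then have $\Psi(z',y_0)=0$ and $|\xi_n|\le(2+L)\eps\ell$ on $\Psi(\omega\times J)$. Fix $\varphi\in C_c^\infty(\{|\xi'|<\frac1{4L}\})$ with $\partial_1\varphi=1$ for $|\xi'|\le\frac1{8L}$, and consider the Kirchhoff--Love displacement
\[
V(\xi):=\big(-\xi_n(\nabla\varphi)(\xi'/\ell),\ \ell\varphi(\xi'/\ell)\big).
\]
Since $|eV|=|\xi_n|\ell^{-1}|(\nabla^2\varphi)(\xi'/\ell)|$, we have $|eV|\le C\eps$ and $|V|\le C\ell$ on $\Psi(\omega\times J)$. On $\Psi(\partial\omega\times J)$ we have $|\xi|\ge\ell/(2L)$, so $V=0$ there if $\eps$ is small. Also, for small $\eps$, we have $|\nabla V|\ge1$ on $\Psi(\omega'\times J)$, where $\omega'$ is concentric with $\omega$ and has side $c\ell$, with $c=c(n,L)$.

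The map defined by $u(\Psi(x)):=b(x_n)\chi_\omega(x')V(\Psi(x))$ is therefore Lipschitz, and~\eqref{eq:korn0} applies to it. By the product rule and a change of variables,
\[
[b]_{c\ell}\le C\eps[b]_\ell+C\ell[b']_\ell,
\]
with $C$ independent of $\eps$. By~\eqref{eq:doubling}, we can fix $\eps$ so that the first term on the right is absorbed. Now $\ell$ is comparable with $r$, and~\eqref{eq:doubling} gives~\eqref{eq:fried}.

{\bf Step 3.} Inequality~\eqref{eq:fried} remains true, with twice the constant, for Lipschitz functions on $\R$ supported in an interval of length $r\le r_0$. It suffices to cut the interval at an integer, if it contains one, and to use the symmetries of $P$.

Take a slicing of a cube of side $r\le r_0$. Let $\nu_\pm:=\|\chi_{Q^\pm}\|_{P'(\cdot)}$ and $\psi_\pm:=\nu_\pm^{1-P'}\chi_{J^\pm}$. Since $r^{n-1}\int_{J^\pm}\nu_\pm^{-P'}\de y=1$, we have $[\psi_\pm]_r=1$ and $r^{n-1}\int\psi_\pm\de y=\nu_\pm$. The compactly supported function $b$ with
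\[
b'=r^{n-1}\big(\psi_-/\nu_--\psi_+/\nu_+\big)
\]
equals $1$ on $J^0$. Hence~\eqref{eq:fried} gives $\|\chi_{Q^0}\|_{P(\cdot)}\le Cr^n/\min\{\nu_-,\nu_+\}$, which is~\eqref{eq:slab}. For $r_0<r\le1$, all norms in~\eqref{eq:slab} are at most $1$, so it is enough to take $K_0\ge r_0^{-n}$.
\end{proof}

\subsection{Sufficiency of the condition on cubes}
In this subsection we assume (d), and constants depend only on $n$, $P^-$, $P^+$, and $K_0$. We first rewrite~\eqref{eq:slab} in terms of integrals.

\begin{lemma}\label{lem:level}
Let an interval of length $r\le1$ be divided into consecutive intervals $J^-,J^0,J^+$. Let $t\ge1$ and suppose that $W:=\int_{J^0}t^P\de y\le r^{1-n}$. Then, for at least one choice of sign,
\[
\int_{J^\pm}\Big(\frac W{tr}\Big)^{P'-1}\de y\le Ctr.
\]
\end{lemma}

\begin{proof}
Consider the corresponding slicing of a cube of side $r$. Let $\Lambda:=r^{-n}$ and $\tau:=1/\|\chi_{Q^0}\|_{P(\cdot)}$. By the definition of the norms and~\eqref{eq:slab}, for one choice of sign,
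\[
\frac1r\int_{J^0}\tau^P\de y=\Lambda,\qquad\frac1r\int_{J^\pm}\Lambda^{P'-1}\tau^{-P'}\de y\le C.
\]
By assumption $1\le t\le\tau$, so $t=\tau^\theta$ with $\theta\in[0,1]$. The measure $\de y/r$ has mass at most $1$ on each of the intervals. H\"older's inequality thus gives $W/r\le\Lambda^\theta$ and $\frac1r\int_{J^\pm}\Lambda^{\theta(P'-1)}t^{-P'}\de y\le C$. Inserting the first bound into the second proves the claim.
\end{proof}

Let $g\ge1$ be a function on $\R$ with $g^P\in L^1_{\rm loc}(\R)$, and let $\mu:=g\de y$. A \emph{$\mu$-dyadic interval} $D$ is the preimage of a dyadic interval under the homeomorphism $y\mapsto\int_0^yg$. We denote by $3D$ and $5D$ the preimages of the concentric dilates of that dyadic interval. As before, $|\cdot|$ is the Lebesgue measure. A pair $(D,t)$ with $t\in\{1,2,4,\dots\}$ is \emph{good} if $D$ meets $(0,1)$ and
\begin{equation}\label{eq:good}
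|5D|\le r\le1\quad\text{and}\quad W(D,t):=\int_{3D}t^P\de y\le r^{1-n},\qquad\text{where }r:=\frac{\mu(D)}t.
\end{equation}
In that case $5D\subset(-1,2)$. Let $T(y)$ be the supremum of $t$ over all good pairs with $y\in D$, and let $T(y):=0$ if there is no such pair.

\begin{lemma}\label{lem:line}
We have $\int_0^1T^P\de y\le C\int_{-1}^2g^P\de y$.
\end{lemma}

\begin{proof}
{\bf Step 1.} A good pair satisfies $t\le\langle g\rangle_D$. By the maximal theorem, $T$ is therefore finite a.e. Fix an integer $k\ge P^++1$ and set $\eps:=2^{-k}$. We call a good pair \emph{long} if $|3D|>\eps r$.

Suppose that $(D,t)$ is good but not long, and let $y\in D\cap(0,1)$. Let $D'\ni y$ be the $\mu$-dyadic interval with $\mu(D')=2\eps\mu(D)$. Then $5D'\subset3D$, and the value of $r$ for the pair $(D',2t)$ is $\eps r$. Since $\eps^{n-1}2^{P^+}\le1$, this pair is good. Consequently, every pair attaining $T(y)$ is long.

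For each $t$, select the maximal intervals $D$ for which $(D,t)$ is good and long, and let $\cF$ be the family of all selected pairs. Intervals selected for the same $t$ are disjoint. Each interval occurs for at most $k$ values of $t$, because $\eps\mu(D)<t|3D|\le\mu(D)$. For $j\in\Z$ we set
\[
\cF_j:=\{(D,t)\in\cF:2^j\le W(D,t)/\mu(D)<2^{j+1}\},\qquad\sigma_j:=2^{j(P'-1)}.
\]
Then
\begin{equation}\label{eq:Tsum}
\int_0^1T^P\de y\le\sum_{\cF}W(D,t)\le\sum_{j\in\Z}2^{j+1}\sum_{\cF_j}\mu(D).
\end{equation}
Given $(D,t)\in\cF_j$, apply Lemma~\ref{lem:level} to an interval of length $r$ containing $5D$, with $J^0=3D$. We find that one of the two components of $5D\setminus3D$, which we call $D^*$, satisfies
\begin{equation}\label{eq:side}
\int_{D^*}\sigma_j\de y\le C\mu(D).
\end{equation}
Note that $\mu(D^*)=\mu(D)$. Here and below we omit the dependence on $t$ from the notation.

{\bf Step 2.} We show that, for every interval $I$,
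\begin{equation}\label{eq:pack}
\sum_{(D,t)\in\cF_j,\ 3D\subset I}\mu(D)\le C\int_I\sigma_j\de y.
\end{equation}
Let $(D,t)\in\cF_j$. The pair is long, so Chebyshev's inequality gives a subset of $3D$ of measure at least $\eps r/2$ on which $t^P\le2W(D,t)/(\eps r)\le C2^jt$. On this subset $t\le C_1\sigma_j$ for a constant $C_1$. Hence
\begin{equation}\label{eq:lower}
\mu(D)=tr\le Ct\,|3D\cap\{t\le C_1\sigma_j\}|.
\end{equation}
Take finitely many of the pairs in~\eqref{eq:pack}, all with the same $t$. From the intervals $3D$ we can extract a subfamily with the same union and with overlap at most two. The intervals $D$ are disjoint and $\mu(3D)=3\mu(D)$. So the sum of $\mu(D)$ over the finite family is at most three times the sum over the subfamily. By~\eqref{eq:lower}, it is at most $Ct\,|I\cap\{t\le C_1\sigma_j\}|$. Summing the geometric series in $t$ under the integral proves~\eqref{eq:pack}.

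{\bf Step 3.} For $(D,t)\in\cF_j$, let $D^{**}$ be the middle half of $D^*$ with respect to $\mu$, and let
\[
N_D:=\sum_{(D',t')\in\cF_j,\ \mu(D')\le\mu(D)}\chi_{(D')^*}.
\]
Consider the terms for which $(D')^*$ meets $D^{**}$. At most $C$ of them have $\mu(D')>\mu(D)/32$, and all the others satisfy $5D'\subset D^*$. By~\eqref{eq:pack} and~\eqref{eq:side}, we obtain $\int_{D^{**}}N_D\de\mu\le C\mu(D)$. Moreover, \eqref{eq:side} gives $\mu(D^*\cap\{g<c_2\sigma_j\})\le Cc_2\mu(D)$ for every $c_2>0$. Thus, for a large constant $C_2$ and a small constant $c_2$, the set
\[
E_D:=D^{**}\cap\{N_D\le C_2\}\cap\{g\ge c_2\sigma_j\}
\]
satisfies $\mu(E_D)\ge\mu(D)/4$.

A point $y$ belongs to $E_D$ for at most $C_2$ pairs of $\cF_j$. Indeed, choose among these pairs one with the largest $\mu(D)$, which is possible as $\mu(D)\le\mu((-1,2))$. All of them are then counted in $N_D(y)\le C_2$. Since $g\ge c_2\sigma_j$ implies $2^j\le Cg^{P-1}$, we conclude that
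\[
\sum_{\cF_j}\mu(D)\le4C_2\,\mu\big((-1,2)\cap\{2^j\le Cg^{P-1}\}\big).
\]
Inserting this into~\eqref{eq:Tsum} gives $\int_0^1T^P\de y\le C\int_{-1}^2g^{P-1}\de\mu=C\int_{-1}^2g^P\de y$.
\end{proof}

We can now prove the characterization.

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Theorem~\ref{thm:rig} gives (a)$\Rightarrow$(b), and Proposition~\ref{prop:nec} gives (c)$\Rightarrow$(d). For (b)$\Rightarrow$(c), apply~\eqref{eq:rig} to $x+\eps u(x)$, obtaining rotations $R_\eps$. The functions $\eps^{-1}d(I+\eps\nabla u,SO(n))$ are bounded by $|\nabla u|$ and converge to $|eu|$ pointwise, hence in $L^{p(\cdot)}(\Omega)$. So $(R_\eps-I)/\eps$ is bounded. Any limit point is skew-symmetric and satisfies~\eqref{eq:korn}.

It remains to prove (d)$\Rightarrow$(a). By Lemma~\ref{lem:basic}(iii), we may assume that $\Psi$ is the identity. Let $h\ge0$ with $\|h\|_{L^{P(\cdot)}(Q_0)}=2^{-n}/K_0$. Extend $h$ to be even and $2$-periodic in each variable. Then $\|h\|_{L^{P(\cdot)}(Q)}\le1/K_0$ for every cube $Q$ of side at most $1$. Let $Q_k(x)$ be the cube of side $2^{-k}$ centered at $x$, let $H_k^\pm(x)$ be its upper and lower halves, and set
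\[
\mathcal Th(x):=\sup_{k\ge0}\min\big\{\langle h\rangle_{H_k^-(x)},\langle h\rangle_{H_k^+(x)}\big\}.
\]

{\bf Step 1.} We show that $\cN h(x)\le C\mathcal Th(x)+C$ at every Lebesgue point $x\in Q_0$. For each $k$, choose a sign $s_k$ attaining the minimum. Let $B_k^\pm\subset H_k^\pm(x)$ be the ball of radius $2^{-k-2}$ centered at $x\pm2^{-k-2}e_n$. Interpolate from $B_k^{s_k}$ to $B_{k+1}^{s_k}$ inside $H_k^{s_k}(x)$. If $s_{k+1}\ne s_k$, continue by interpolating to $B_{k+1}^{s_{k+1}}$ inside $Q_{k+1}(x)$. In this case, $Q_{k+1}(x)$ is covered up to a null set by $H_k^{s_k}(x)\cup H_{k+1}^{s_{k+1}}(x)$. In this way each $B_k^{s_k}$ is joined to $B_0^{s_0}$ by a path in $\R^n$ along which the averages of $h$ are at most $C\mathcal Th(x)$.

We now fold these paths into $Q_0$. Let $\pi(z):=(\operatorname{dist}(z_i,2\Z))_{i=1}^n$, and take for $B_*$ the ball inscribed in $Q_0$. To $B=B_\rho(z)$ with $\rho\le1$ we associate the ball
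\[
\hat B:=(1-\theta)\pi(z)+\theta B_*\subset Q_0\cap B_\rho(\pi(z)),\qquad\theta:=\rho/\sqrt n.
\]
It depends continuously on $B$, and $\langle h\rangle_{\hat B}\le C\langle h\rangle_B$ by the symmetries of $h$. Since $\pi$ is $1$-Lipschitz and fixes $x$, the ball associated with $B_k^{s_k}$ lies in $B_{2^{-k-1}}(x)$. The claim follows from~\eqref{eq:concat} and Lemma~\ref{lem:basic}(i)--(ii).

{\bf Step 2.} Let $g(x',y)$ be $1$ plus the supremum over $k\ge0$ of the means of $h(\cdot,y)$ on the $(n-1)$-cubes of side $2^{-k}$ centered at $x'$. On each horizontal hyperplane the exponent is a constant in $[P^-,P^+]$. The classical maximal theorem therefore gives
\begin{equation}\label{eq:g}
\int_{(0,1)^{n-1}}\int_{-1}^2g^P\de y\de x'\le C.
\end{equation}
Fix $x'$ for which the inner integral is finite, and define $\mu$ and $T$ from $g(x',\cdot)$. We claim that
\begin{equation}\label{eq:TT}
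\mathcal Th(x',y)\le8+16T(y)\quad\text{for }y\in(0,1).
\end{equation}
Let $t\in\{1,2,4,\dots\}$ satisfy $8t<\mathcal Th(x',y)$. There is a cube $Q$ centered at $(x',y)$, of side $r=2^{-k}\le1$, such that the integral of $h$ over each of its two halves exceeds $4tr^n$. In particular, both $(y-\frac r2,y)$ and $(y,y+\frac r2)$ have $\mu$-measure greater than $4tr$. Hence the $\mu$-dyadic interval $D\ni y$ with $\mu(D)=tr$ satisfies $5D\subset(y-\frac r2,y+\frac r2)$.

Slice $Q$ with $J^0=3D$. The part of $3D$ on either side of $y$ has $\mu$-measure at most $2tr$. So, for both signs,
\[
2tr^n\le\int_{Q^\pm}h\de x\le\frac2{K_0}\|\chi_{Q^\pm}\|_{P'(\cdot)}.
\]
By~\eqref{eq:slab} we get $t\|\chi_{Q^0}\|_{P(\cdot)}\le1$, that is, $W(D,t)\le r^{1-n}$. Thus $(D,t)$ satisfies~\eqref{eq:good}, and $t\le T(y)$. This proves~\eqref{eq:TT}.

By~\eqref{eq:TT}, Lemma~\ref{lem:line}, and~\eqref{eq:g}, we have $\int_{Q_0}(\mathcal Th)^P\de x\le C$. Step 1 and the homogeneity of $\cN$ give (a).
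\end{proof}

\subsection{Sharpness}

\begin{corollary}[Optimal modulus of continuity]
Let $\omega\colon[0,\infty)\to[0,1]$ be continuous, concave, and nondecreasing, with $\omega(0)=0$. Rigidity holds on $Q_0$ for all exponents with $p^->1$ and $|p(x)-p(y)|\le\omega(|x-y|)$ if and only if $\limsup_{r\to0}\omega(r)\log(1/r)<\infty$. The same is true of Korn's inequality.
\end{corollary}

\begin{proof}
If the upper limit is finite, these exponents are log-H\"older continuous. Otherwise, choose disjoint intervals $J_j=(y_j-3r_j,y_j+3r_j)\subset(0,1)$ with $\omega(r_j)\log(1/r_j)\to\infty$. Let $Z:=\R\setminus\bigcup_j(y_j-2r_j,y_j+2r_j)$ and $P:=2+\omega(\operatorname{dist}(\cdot,Z))$ on $(0,1)$. Slice a cube $Q=Q'\times J_j$ with $J^0=(y_j-r_j,y_j+r_j)$. Then
\[
\|\chi_{Q^0}\|_{P(\cdot)}\ge(|Q|/3)^{1/(2+\omega(r_j))},\qquad\|\chi_{Q^\pm}\|_{P'(\cdot)}\ge(|Q|/6)^{1/2}.
\]
The left-hand side of~\eqref{eq:slab}, divided by $|Q|$, is thus at least $c|Q|^{-\omega(r_j)/6}$, which tends to infinity. By Theorem~\ref{thm:layer}, both inequalities fail.
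\end{proof}

The proofs of (a)$\Rightarrow$(b)$\Rightarrow$(c) did not use~\eqref{eq:layered}. For general exponents, neither implication can be reversed.

\begin{proposition}\label{prop:strict}
On $\Omega=(-1,1)^2$ there is an exponent satisfying \emph{(b)} but not \emph{(a)}, and one satisfying \emph{(c)} but not \emph{(b)}. Both take only the values $3$ and $4$.
\end{proposition}

\begin{proof}
Let $a^1:=(-1,0)$, $a^2:=(1,0)$, and $e_2:=(0,1)$. Let $T^i$ be the open rhombus with diagonal $[a^i,e_2]$ and angle $\pi/6$ at the endpoints of this diagonal. We take $T:=T^1\cup T^2\cup B_{1/4}(e_2)$ in the first example and $T:=T^1\cup T^2$ in the second. For $j\ge1$, set $z_j:=(2^{-j},0)$, $r_j:=2^{-j}/10$, and $T_j:=z_j+r_jT$. The discs $B_j:=B_{3r_j}(z_j)$ are disjoint. Let $H:=\Omega\cap\{x_2<0\}$ and $E:=H\cup\bigcup_jT_j$, and define $p:=4$ on $E$ and $p:=3$ elsewhere.

Maps in $W^{1,p(\cdot)}(\Omega;\R^2)$ are continuous. On the half-disc $H\cap B_j$ and on each component of $T_j$, Morrey's inequality bounds the oscillation of a function by $Cr_j^{1/2}$ times the $L^4$-norm of its gradient.

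{\bf First example.} Write $d:=d(\nabla u,SO(2))$. Let $R$ and $R_j$ be given by~\eqref{eq:FJM} with exponent $4$ on $H$ and on $T_j$, respectively. Estimate $u(z_j+r_ja^2)-u(z_j+r_ja^1)$ once through $T_j$ and once through $H\cap B_j$. As $|R_j-R|=\sqrt2\,|(R_j-R)e_1|$ for planar rotations, we obtain
\[
r_j^{1/2}|R_j-R|\le C\big(\|d\|_{L^4(T_j)}+\|\nabla u-R\|_{L^4(H\cap B_j)}\big).
\]
Summing fourth powers gives $\|\nabla u-R\|_{L^4(E)}\le C\|d\|_{L^4(E)}$. The rotation given by~\eqref{eq:FJM} with exponent $3$ on $\Omega$ differs from $R$ by at most $C\|d\|_{p(\cdot)}$, as one sees by comparing them on $H$. So (b) holds.

Now take $B_*\subset H$ and $h:=\chi_{B_j\setminus E}$. Every path from a ball in $T_j$ to $B_*$ contains a ball $B$ with $|B\cap T_j|=|B|/2$. Its radius $\rho$ is at most $Cr_j$, and the concentric ball of radius $3\rho/4$ contains a point $z\in\partial T_j$. The set $B_j\setminus E$ has positive angles at all its corners, so $|B_{\rho/4}(z)\cap B_j\setminus E|\ge c\rho^2$. Hence $\cN h\ge c$ on $T_j$, and $\|\cN h\|_{p(\cdot)}\ge cr_j^{1/2}$. Since $\|h\|_{p(\cdot)}\le Cr_j^{2/3}$, (a) fails.

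{\bf Second example.} Let $S$, $S_j^1$, and $S_j^2$ be given by Korn's inequality in $L^4$ on $H$ and on the two components of $T_j$. Adding the increments of $u(x)-Sx$ between the three contact points gives
\[
r_j^{1/2}\big|(S_j^1-S)(e_2-a^1)+(S_j^2-S)(a^2-e_2)\big|\le C\big(\|eu\|_{L^4(T_j)}+\|\nabla u-S\|_{L^4(H\cap B_j)}\big).
\]
The vectors $e_2-a^1$ and $a^2-e_2$ are orthogonal, and planar skew-symmetric matrices are multiples of one rotation. So the left-hand side controls $r_j^{1/2}|S_j^i-S|$ for $i=1,2$, and (c) follows as before.

Finally, let $w$ be the identity on the lower half-plane and outside $B_3(0)$. On $T^i$, let $w$ be the rotation about $a^i$ which sends $e_2$ to $-e_2$. These definitions agree at the three contact points, and the contacts are not tangential. Hence $w$ is Lipschitz and extends to a Lipschitz map of the plane. For $u_j(x):=z_j+r_jw((x-z_j)/r_j)$, the function $d(\nabla u_j,SO(2))$ is uniformly bounded and vanishes outside $B_j\setminus E$. Its norm is thus at most $Cr_j^{2/3}$. But $\nabla u_j$ is the identity on $H$ and a rotation by a right angle on each component of $T_j$. Therefore $\|\nabla u_j-R\|_{p(\cdot)}\ge cr_j^{1/2}$ for every $R$, and (b) fails.
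\end{proof}

\section{Appendix}

We prove Lemma~\ref{lem:local} by the truncation and linearization scheme of~\cite{FJM,CDM}, combined with a weak type estimate.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By scaling, it suffices to check~\eqref{eq:control} when $B$ is the unit ball.

{\bf Step 1.} Let $w\in W^{1,1}(B;\R^n)$. By the Poincar\'e--Korn inequality in $L^1$, see~\cite[Chapter II]{Tem}, there are a skew-symmetric matrix $S$ and $b\in\R^n$ with $\|w-Sx-b\|_{L^1(B)}\le C\|ew\|_{L^1(B)}$. Fix $\eta\in C_c^\infty(B)$ with $\eta=1$ on $\frac12B$, and let $z:=\eta(w-Sx-b)$. Then $\|ez\|_{L^1(\R^n)}\le C\|ew\|_{L^1(B)}$.

For smooth compactly supported $z$, the identity $\Delta z=\operatorname{div}(2ez-(\operatorname{tr}ez)I)$ expresses $\nabla z$ through second order Riesz transforms of $ez$. These are of weak type $(1,1)$, see~\cite[Chapters II--III]{Ste}. By approximation, we obtain
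\begin{equation}\label{eq:weak}
\big|\{x\in\tfrac12B:|\nabla w-S|>\Lambda\|ew\|_{L^1(B)}\}\big|\le C/\Lambda\quad\text{for all }\Lambda>0.
\end{equation}
Choosing $\Lambda=\Lambda(n)$ large proves the linear statement.

{\bf Step 2.} Let $d:=d(\nabla u,SO(n))$ and $\eps:=\int_Bd\de x$. Note that $|\nabla u|\le2d$ wherever $|\nabla u|>2\sqrt n$. By Lipschitz truncation, see \cite[Proposition A.1]{FJM} or \cite[Lemma 3.2]{ACFS}, there is a map $v$ on $B$ with $|\nabla v|\le C$ and
\[
|\{u\ne v\}|\le C\int_{\{|\nabla u|>2\sqrt n\}}|\nabla u|\de x\le C\eps.
\]
It follows that $\int_B|\nabla u-\nabla v|\de x\le\int_{\{u\ne v\}}(d+C)\de x\le C\eps$. As $\nabla v$ is bounded,
\[
\int_Bd(\nabla v,SO(n))^2\de x\le C\int_Bd(\nabla v,SO(n))\de x\le C\eps.
\]
By~\eqref{eq:FJM} with exponent $2$, there is $O\in SO(n)$ with $\int_B|\nabla v-O|^2\de x\le C\eps$. Let $w(x):=O^Tv(x)-x$. The elementary inequality $|\frac12(A+A^T)-I|\le d(A,SO(n))+C|A-I|^2$ gives $\|ew\|_{L^1(B)}\le C\eps$.

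Let $S$ be as in Step 1 and set $A:=O(I+S)$. By~\eqref{eq:weak} and Chebyshev's inequality, there is $C=C(n)$ such that $|\nabla u-A|\le C\eps$ and $d\le C\eps$ hold simultaneously on at least three quarters of $\frac12B$. In particular, $d(A,SO(n))\le2C\eps$. If $c_B$ is a rotation nearest to $A$, then $|\nabla u-c_B|\le3C\eps$ on the same set, as required.
\end{proof}

\end{document}
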